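\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gr}{\mathfrak g}\newcommand{\eps}{\epsilon}
\newcommand{\tht}{\theta}\newcommand{\om}{\omega}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bx}{\mathbf x}\newcommand{\bff}{\mathbf f}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\title[Direct-replacement intertwinements]{Direct-Replacement Intertwinements: Global Well-Posedness for All Couplings and the Square-Root Law for Self-Synchronization}
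\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A direct-replacement intertwinement couples two copies of the 2D periodic Navier-Stokes equations through their nonlinear terms at wavenumbers $|k|\le K$. The symmetric family depends on a real parameter $\tht_1$. Its global well-posedness and self-synchronization were known only for $\tht_1\in\{1/2,1\}$ and in neighborhoods of these values that shrink with the size of the data. We prove global well-posedness for all $\tht_1\in\RR$, all $K$ and all data. We prove self-synchronization for all $\tht_1$, above a threshold for $K$ that is independent of the initial data and at most linear in the Grashof number $\gr$. We then determine the couplings for which the threshold has order $\gr^{1/2}$. They are the mutual couplings and the symmetric couplings with $\tht_1<1$, and for these the order is optimal. For $\tht_1\ge1$ a strictly larger power of $\gr$ is necessary.
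\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} intertwinement, synchronization, determining modes, continuous data assimilation, Navier-Stokes equations}

\section{Introduction}

Foias and Prodi \cite{FP} discovered that finitely many Fourier modes govern the long-time behavior of the two-dimensional Navier-Stokes equations (NSE). For periodic flows, Jones and Titi \cite{JT} showed that the modes $|k|\le K$ suffice once $K$ exceeds a multiple of the square root of the Grashof number. Under a condition of the same order, Olson and Titi \cite{OT} recovered a flow by inserting its observed low modes into a second copy of the equations. Carlson, Farhat, Martinez and Victor \cite{CFMV1} recast such statements as the synchronization of a coupled pair of NSE, which they call an \emph{intertwinement}. In \cite{CFMV2} they analyzed couplings that act in both directions. The most difficult of these act through the nonlinear term, and they are the subject of this paper.

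Let $H$ and $V$ be the spaces of mean-free, divergence-free, periodic vector fields on $[0,2\pi]^2$ of class $L^2$ and $H^1$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\|u\|=|\nabla u|$. Let $A$ be the Stokes operator, $\mathbb P$ the Leray projection, and $B(u,v)=\mathbb P(u\cdot\nabla v)$. Let $P=P_K$ be the projection onto wavenumbers $|k|\le K$, and $Q=I-P$. We assume $K\ge1$ throughout, since otherwise $P=0$.

\subsection{Main Goals and Results}

\begin{Def}[\cite{CFMV2}]
Given $g\in L^\infty(0,\infty;H)^2$, the \textbf{direct-replacement intertwinement} is the system
\begin{equation}\label{eq:dr}
\partial_tv_i+\nu Av_i+B(v_i,v_i)=g_i+\sum_{j=1,2}m_{ij}PB(v_j,v_j),\qquad i=1,2,
\end{equation}
where, with $\tht_1+\tht_2=1$, the matrix $M=(m_{ij})$ is one of
\[
\begin{pmatrix}\tht_1&-\tht_2\\-\tht_2&\tht_1\end{pmatrix},\ \tht_1\in\RR\ \ \textbf{(symmetric)},\qquad
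\begin{pmatrix}\tht_1&-\tht_1\\-\tht_2&\tht_2\end{pmatrix},\ \tht_1\in[0,1]\ \ \textbf{(mutual)}.
\]
A pair $(g_1,g_2)$ is \textbf{synchronous} if $|g_1(t)-g_2(t)|\to0$ as $t\to\infty$. For such forces, the system is \textbf{self-synchronous} if every solution $v=(v_1,v_2)$ is a synchronous pair.
\end{Def}

The Grashof number is $\gr=\nu^{-2}(\sup_t|g_1|^2+\sup_t|g_2|^2)^{1/2}$. Both classes can be written as
\begin{equation}\label{eq:a}
\partial_tv_i+\nu Av_i+QB(v_i,v_i)+a\sum_{j=1,2}\gamma_jPB(v_j,v_j)=g_i,
\end{equation}
where
\[
(a,\gamma_1,\gamma_2)=(2(1-\tht_1),\tfrac12,\tfrac12)\ \text{ (symmetric)},\qquad
(a,\gamma_1,\gamma_2)=(1,\tht_2,\tht_1)\ \text{ (mutual)}.
\]
Thus $a\le0$ exactly for the symmetric couplings with $\tht_1\ge1$. We put $\kappa=\max\{1,|a|\}$. Constants $C,C_0$ are absolute unless a dependence is indicated.

In \cite[Section 1.1]{CFMV2}, global well-posedness and self-synchronization are established for the mutual class and for the symmetric class with $\tht_1\in\{1/2,1\}$. Other values of $\tht_1$ are reached perturbatively: $K$ must be large, and $\tht_1$ must lie within a distance of $1/2$ or $1$ that tends to zero as $K$, $\gr$ or the initial data grow. Synchronization is obtained there for $K\ge C\gr\ln(e+K)^{1/2}$, or for $K\ge C\gr$ when $\tht_1=1/2$. Our goals are to remove the restrictions on $\tht_1$ and the data, and to decide when the square-root condition of \cite{JT,OT} is the correct one.

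\subsubsection{Global Well-Posedness}

\begin{Thm}\label{thm:gwp}
For every symmetric or mutual $M$, every $K$, every $g\in L^\infty(0,\infty;H)^2$ and every $v_0\in V^2$, the system \eqref{eq:dr} has a unique solution with $v(0)=v_0$ that belongs to $(C([0,T];V)\cap L^2(0,T;D(A)))^2$ for all $T>0$.
\end{Thm}

\subsubsection{Uniform-in-time Estimates}

\begin{Thm}\label{thm:uniform}
Let $(g_1,g_2)$ be synchronous.
\begin{enumerate}
\item[(i)] For every $M$, if $K\ge C_0\kappa\gr$, then $\limsup_{t\to\infty}\|v\|\le C\kappa^{1/2}\nu\gr$.
\item[(ii)] For symmetric $M$ and every $K$, $\limsup_{t\to\infty}\|v\|$ is at most $C_a\nu\gr$ if $\tht_1<1$, and at most $C_aK^2\nu\gr$ if $\tht_1>1$.
\item[(iii)] For $\tht_1>1$ the linear condition in \textup{(i)} is optimal: for each integer $K\ge2$ there is a steady solution with $g_1=g_2$, $\gr\le C_aK$ and $\|v\|\ge\nu K^2$.
\end{enumerate}
\end{Thm}

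\subsubsection{Synchronization Properties}

\begin{Thm}\label{thm:sync}
Let $(g_1,g_2)$ be synchronous. Then $\|v_1(t)-v_2(t)\|\to0$ for all initial data in each of the following cases:
\begin{enumerate}
\item[(i)] $a>0$ and $K^2\ge C_0\max\{a,1/a\}^{1/2}\gr$;
\item[(ii)] $a=0$ and $K\ge C_0\gr^{2/3}$;
\item[(iii)] $a\in\RR$ is arbitrary and $K\ge C_0\kappa\gr$.
\end{enumerate}
\end{Thm}

We say that $M$ obeys the \emph{square-root law} if there is $C_M$ such that \eqref{eq:dr} is self-synchronous for all synchronous forces with $K^2\ge C_M\gr$. It is natural to expect this for every $M$. The next theorem shows that it is false.

\begin{Thm}\label{thm:fail}
\textup{(i)} For every $M$ and $K$ there are forces $g_1=g_2$ with $\gr\le CK^2$ for which \eqref{eq:dr} is not self-synchronous.

\textup{(ii)} If $a\le0$, there is $c=c(a)>0$ such that, for all large $K\in\mathbb N+\frac12$, this already occurs with $\gr\le K^{2-c}$.

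Consequently the square-root law holds if and only if $M$ is mutual, or symmetric with $\tht_1<1$. When it holds, its order is optimal.
\end{Thm}

We do not determine the exact exponent of the threshold when the law fails. It is larger than $1/2$, and it is at most $2/3$ for $\tht_1=1$ and at most $1$ for $\tht_1>1$. The forces in Theorem \ref{thm:fail} may depend on time, as they may in \cite{CFMV2}.

\subsection{Analytical Challenges}

The low modes of $v_1-v_2$ solve a heat equation, as observed in \cite{CFMV2}. Up to terms containing these modes, the nonlinearity in \eqref{eq:a} conserves both energy and enstrophy if the high modes are given the weight $a$. For $a\ge0$ this gives bounds directly. For $a<0$ both invariants are indefinite. However, enstrophy minus $\lambda$ times energy is definite when $\lambda$ lies in the spectral gap of $A$ at $K^2$. Such combinations go back to Arnold \cite{Ar} and, for the NSE, to Marchioro \cite{Ma}. Ours degenerates near $|k|=K$, and we compensate with an estimate of the enstrophy flux that degenerates in the same way.

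For Theorem \ref{thm:fail} we turn solutions of a linearized equation into pairs of nonlinear solutions by Golovkin's trick (see \cite{DM}). Part (i) uses an unstable vortex \cite{Vi,CFMS} and a perturbation argument in the manner of \cite{ABC}. Part (ii) rests on a mechanism that is absent for $a>0$: a large-scale strain sustains a strong, thin shear flow at wavenumber $K$ with very little forcing. This flow amplifies wave packets through the instability of Meshalkin and Sinai \cite{MS}, which we follow by a high-order expansion as in \cite{Gr}. The strain limits the duration of the amplification, so we restart it by small modifications of the flow. That small perturbations can turn transient growth into instability is a familiar principle \cite{TTRD}. For a related use of controls, see \cite{Ro}.

\section{Mathematical Preliminaries}

Replacing $v(t),g(t)$ by $\nu^{-1}v(t/\nu),\nu^{-2}g(t/\nu)$, we assume $\nu=1$. Put $b(u,v,w)=(B(u,v),w)$ and $DB(u)v=B(u,v)+B(v,u)$. We use the standard identities \cite{Te}
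\begin{equation}\label{eq:id}
b(u,v,w)=-b(u,w,v),\qquad b(v,v,Av)=0,\qquad (DB(u)v,Av)=-b(v,v,Au).
\end{equation}
The Cauchy-Schwarz inequality on the Fourier side gives
\begin{equation}\label{eq:sup}
|u|_\infty\le CK^{-1}|Au|\qquad\text{if $u$ has spectrum in }|k|>K/2 .
\end{equation}
For $f\ge0$ put $\av f=\limsup_{t\to\infty}\int_t^{t+1}f$. Variation of constants gives the following.

\begin{Lem}\label{lem:gron}
Let $x,y,f,\beta\ge0$. If $x\le y$ and $x'+\frac12y\le f$ for large $t$, then $\limsup x+\av y\le C\av f$. If $x'+(\alpha-\beta)x\le f$, where $\av\beta<\alpha$ and $\av f=0$, then $x\to0$.
\end{Lem}

Fix $\lambda=\lfloor K^2\rfloor+\frac12\in[\frac12K^2,\frac32K^2]$. The operator $\Lambda=|A-\lambda|$ equals $\lambda-A$ on $PH$ and $A-\lambda$ on $QH$. Its symbol $d_k=||k|^2-\lambda|$ satisfies
\begin{equation}\label{eq:d}
d_k\ge\tfrac12,\qquad d_k\le2K^2|k|^2,\qquad |k|^2\le4K^2d_k .
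\end{equation}
We write $[u]=|\Lambda^{1/2}A^{1/2}u|$. Note that $[q]\le|Aq|$ when $q=Qq$.

The next lemma is a bound of Hankel type. It avoids the logarithm in the embedding of $H^1$ into $L^\infty$.

\begin{Lem}\label{lem:hankel}
For scalar functions $f\in H^1$ and $\phi=P\phi$ one has $|Q(f\phi)|\le C|\nabla f||\phi|$.
\end{Lem}

\begin{proof}
Let $\delta(k)=1+||k|-K|$. If $|k|\le K<|m|$, then $2|m-k|\ge\max\{\delta(k),\delta(m)\}$. For $\delta\ge1$, a disc of radius $R\ge\delta/2$ contains at most $C\delta R$ lattice points with $\delta(m)\le\delta$. Indeed, the unit squares around them lie in a disc of radius $R+1$ and in an annulus of width at most $2\delta$. Summing over dyadic $R$ gives, for each $|k|\le K$,
\[
\sum_{|m|>K,\ \delta(m)\le\delta(k)}|m-k|^{-2}\le C.
\]
Let $\psi=Q\psi$. In the sum $\sum|\hat f_{m-k}||\hat\phi_k||\hat\psi_m|$, the pairs with $\delta(m)\le\delta(k)$ contribute at most
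\[
\Big(\sum|m-k|^2|\hat f_{m-k}|^2|\hat\psi_m|^2\Big)^{1/2}\Big(\sum|m-k|^{-2}|\hat\phi_k|^2\Big)^{1/2}\le C|\nabla f||\psi||\phi|.
\]
For the other pairs, exchange the roles of $k$ and $m$.
\end{proof}

For $r=Pr$ and $q=Qq$ define the enstrophy flux $\Pi(r,q)=b(r+q,r+q,Ar)$. By \eqref{eq:id},
\begin{equation}\label{eq:Pi}
\Pi(r,q)=-b(r+q,r+q,Aq)=b(q,q,Ar)-b(r,r,Aq).
\end{equation}

\begin{Lem}\label{lem:flux}
One has $|\Pi(r,q)|\le C\big(K^{-2}|Ar|[q]+K^{-1}\|r\|\min\{[r],|Ar|\}\big)|Aq|$.
\end{Lem}

\begin{proof}
Let $u=\nabla^\perp\psi$ have spectrum in $|k|>K/2$, where $d_k\le C|k|^2$. Since $\psi\nabla\psi$ is a gradient, $B(u,u)=-\mathbb P(\zeta\nabla\psi)$ with $\zeta=(\Delta+\lambda)\psi$. Moreover $|\zeta|=|\Lambda A^{-1/2}u|\le CK^{-1}[u]$. By \eqref{eq:sup},
\begin{equation}\label{eq:null}
|B(u,u)|\le CK^{-2}[u]|Au|,\qquad [u]\le C|Au|.
\end{equation}
Taking $u=q$ bounds $b(q,q,Ar)$. It remains to show $|QB(r,r)|\le CK^{-1}\|r\|\min\{[r],|Ar|\}$.

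Write $r=r'+r''$ with $r'=P_{K/2}r$. Then $QB(r',r')=0$. The term $B(r'',r'')$ obeys the required bound by \eqref{eq:null} and $|Ar''|\le K\|r\|$. Lemma \ref{lem:hankel} and \eqref{eq:sup} give
\[
|QB(r',r'')|+|B(r'',r')|\le C\|r'\|\|r''\|.
\]
Finally, $\|r'\|\le2K^{-1}[r]$ and $\|r''\|\le2K^{-1}|Ar|$.
\end{proof}

\section{Synchronization}

Put $w=v_1-v_2$, $h=g_1-g_2$, and $u=\gamma_1v_1+\gamma_2v_2$. In the mutual case $u$ is the twisted variable of \cite{CFMV2}. With $\sigma=\gamma_2-\gamma_1$, subtracting the equations \eqref{eq:a} gives
\begin{equation}\label{eq:w}
\partial_tw+Aw+Q\big(DB(u)w+\sigma B(w,w)\big)=h .
\end{equation}
In particular, $p=Pw$ solves $\partial_tp+Ap=Ph$. So $p$ is bounded, and it tends to zero when the forces are synchronous. The following criterion is the enstrophy argument of \cite{JT,OT}, applied to $u$.

\begin{Prop}\label{prop:sync}
There is an absolute $c_0>0$ with the following property. If the forces are synchronous, $u$ is bounded in $V$, and $\av{|Au|^2}\le c_0K^4$, then $\|w\|\to0$.
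\end{Prop}

\begin{proof}
Let $q=Qw$ and $\tilde u=u+\sigma p$. Then
\[
\partial_tq+Aq+Q\big(DB(\tilde u)q+\sigma B(q,q)\big)=Q\tilde h,\qquad \tilde h=h-DB(u)p-\sigma B(p,p).
\]
Here $|\tilde h|\to0$, because $|DB(u)p|\le C_K\|u\||p|$. Pair with $Aq$. By \eqref{eq:id} the nonlinear terms reduce to $b(q,q,A\tilde u)$, and by \eqref{eq:sup} this is at most $CK^{-1}|Aq|\|q\||A\tilde u|$. Hence
\[
\frac{d}{dt}\|q\|^2+\big(K^2-CK^{-2}|A\tilde u|^2\big)\|q\|^2\le C|\tilde h|^2 .
\]
Since $\av{|A\tilde u|^2}=\av{|Au|^2}$, Lemma \ref{lem:gron} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
Lemmas \ref{lem:first} and \ref{lem:high} below show that $u$ is bounded in $V$. In the three cases they bound $\av{|Au|^2}$ by
\[
C\max\{a,1/a\}\gr^2,\qquad C(\gr^2+K^{-2}\gr^4),\qquad C\kappa\gr^2,
\]
respectively. Each is at most $c_0K^4$ if $C_0$ is large.
\end{proof}

\section{Apriori Estimates}

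\subsection{Preliminaries}
Put $r=Pu$, $q_i=Qv_i$, $r_i=Pv_i$ and $p_i=r_i-r$, so that $p_1=\gamma_2p$ and $p_2=-\gamma_1p$. With $\bar g=\gamma_1g_1+\gamma_2g_2$,
\begin{equation}\label{eq:rq}
\partial_tr+Ar+a\sum_i\gamma_iPB(v_i,v_i)=P\bar g,\qquad
\partial_tq_i+Aq_i+QB(v_i,v_i)=Qg_i .
\end{equation}
For $\bx=(r,q_1,q_2)$ let $|\bx|_a^2=|r|^2+|a|\sum_i\gamma_i|q_i|^2$, with associated bilinear form $(\cdot,\cdot)_a$. The force $\bff=(P\bar g,Qg_1,Qg_2)$ satisfies $|\bff|_a^2\le\kappa\gr^2$. Define
\[
\cZ=|A^{1/2}\bx|_a^2,\quad\cY=|A\bx|_a^2,\quad\cL=|\Lambda^{1/2}\bx|_a^2,\quad\cD=|\Lambda^{1/2}A^{1/2}\bx|_a^2 .
\]
Then $\cZ\le\cY$, $\cL\le\cD$ and $\cZ\le4K^2\cL$.

\begin{Lem}\label{lem:balance}
As long as the solution exists,
\begin{align*}
\cZ'+\cY&\le\kappa\gr^2+C_{K,a}|p|(|p|^2+\cZ)&&\text{if }a\ge0,\\
\cL'+\cD&\le2K^2\kappa\gr^2+C_{K,a}|p|(|p|^2+\cL)&&\text{if }a<0 .
\end{align*}
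\end{Lem}

\begin{proof}
Recall that $r+q_i=v_i-p_i$, and that $B(v_i,v_i)$ is orthogonal to $v_i$ and $Av_i$. If $a\ge0$, then \eqref{eq:rq} gives
\[
\tfrac12\cZ'+\cY-(\bff,A\bx)_a=-a\sum_i\gamma_ib(v_i,v_i,A(r+q_i))=a\sum_i\gamma_ib(v_i,v_i,Ap_i).
\]
If $a<0$, then $a\Lambda r+|a|\Lambda q_i=|a|(A-\lambda)(r+q_i)$, and therefore
\[
\tfrac12\cL'+\cD-(\bff,\Lambda\bx)_a=|a|\sum_i\gamma_ib(v_i,v_i,(A-\lambda)p_i).
\]
After an integration by parts, both right-hand sides are at most $C_K|a||p|\sum_i\gamma_i|v_i|^2$. This is at most $C_{K,a}|p|(|p|^2+|\bx|_a^2)$, and $|\bx|_a^2\le\min\{\cZ,2\cL\}$. The force terms are handled by Young's inequality and \eqref{eq:d}.
\end{proof}

By \eqref{eq:rq} and \eqref{eq:Pi} we also have
\begin{equation}\label{eq:qi}
\tfrac12\tfrac{d}{dt}\|q_i\|^2+|Aq_i|^2=(g_i,Aq_i)+\Pi(r_i,q_i).
\end{equation}

\subsection{Global Existence}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
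The nonlinearity in \eqref{eq:dr} is a combination of the terms $B(v_j,v_j)$ composed with bounded projections that commute with $A$. The usual local theory of strong solutions \cite{Te} therefore gives a unique maximal solution, which continues as long as $\|v\|$ stays bounded.

Since $p$ is bounded, Lemma \ref{lem:balance} bounds $|r|$, and hence $|r_i|$, on bounded time intervals. By \eqref{eq:Pi},
\[
|\Pi(r_i,q_i)|\le C_K|r_i|\big(\|q_i\|^2+|r_i||Aq_i|\big).
\]
Now \eqref{eq:qi} and Gr\"onwall's inequality bound $\|q_i\|$ on bounded time intervals.
\end{proof}

\subsection{Global-in-time Estimates}
In this subsection the forces are synchronous, so $p\to0$.

\begin{Lem}\label{lem:first}
For every $K$,
\begin{align}
\limsup\cZ+\av\cY&\le C\kappa\gr^2&&\text{if }a\ge0,\label{eq:Z}\\
\limsup\cL+\av\cD&\le CK^2\kappa\gr^2&&\text{if }a<0.\label{eq:L}
\end{align}
If $a>0$, then $\limsup\|u\|^2+\av{|Au|^2}\le C\max\{a,1/a\}\gr^2$.
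\end{Lem}

\begin{proof}
Combine Lemmas \ref{lem:balance} and \ref{lem:gron}. For the last claim, convexity gives $\|u\|^2\le\max\{1,1/a\}\cZ$ and $|Au|^2\le\max\{1,1/a\}\cY$.
\end{proof}

\begin{Lem}\label{lem:neg}
If $a<0$ and $K\ge C_0\kappa\gr$, then \eqref{eq:Z} holds as well.
\end{Lem}

\begin{proof}
Here $\gamma_i=1/2$, so $v$ is bounded in $V^2$ by \eqref{eq:L}. Hence $B(v_i,v_i)-B(r+q_i,r+q_i)\to0$ in $H$, and \eqref{eq:rq} gives
\[
\tfrac12\cZ'+\cY=(\bff+o(1),A\bx)_a+2|a|\sum_i\gamma_i\Pi(r,q_i).
\]
By Lemma \ref{lem:flux} and $|Ar|\le K\|r\|$, the last term is at most $CK^{-1}(\kappa\cZ\cY\min\{\cD,\cY\})^{1/2}$. Young's inequality yields
\begin{equation}\label{eq:key}
\cZ'+\cY\le F+\frac{\cZ}{2z_*}\min\{\cD,\cY\},\qquad F=2\kappa\gr^2+o(1),\quad z_*=\frac{K^2}{C\kappa}.
\end{equation}
If $C_0$ is large, then $F<z_*/2$ for large $t$. Whenever $\cZ\le z_*$ we have $\cZ'+\frac12\cY\le F$. So if $\cZ\le z_*$ at one large time, this persists, and Lemma \ref{lem:gron} gives \eqref{eq:Z}.

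Suppose instead that $\cZ>z_*$ for all large $t$. Since $|k|^4\ge\lambda|k|^2-|k|^2d_k$, we have $\cY\ge\lambda\cZ-\cD$. Dividing \eqref{eq:key} by $\cZ$ gives
\[
(\ln\cZ)'\le-\lambda+(F+2\cD)/z_* .
\]
By \eqref{eq:L}, $\av{F+2\cD}/z_*\le C\kappa^2\gr^2<\lambda$. Hence $\ln\cZ\to-\infty$, a contradiction.
\end{proof}

When $a$ is small, $\cZ$ gives little weight to the high modes. The next lemma recovers them from the low modes.

\begin{Lem}\label{lem:high}
The quantity $\limsup\|v\|^2+\av{|Av|^2}$ is at most $C\kappa\gr^2$ if $K\ge C_0\kappa\gr$. It is at most $C(\gr^2+K^{-2}\gr^4)$ if $a=0$ and $K\ge C_0\gr^{2/3}$.
\end{Lem}

\begin{proof}
In both cases \eqref{eq:Z} holds, so $\limsup\|r_i\|^2+\av{|Ar_i|^2}\le C\kappa\gr^2$. We claim that $K^{-2}\limsup|Ar_i|$ is as small as we please when $C_0$ is large. In the first case this follows from $|Ar_i|\le K\|r_i\|$. In the second case $\partial_tr_i+Ar_i=Pg_i$, so
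\[
\limsup|Ar_i|\le K^{1/2}\limsup|A^{3/4}r_i|\le K^{1/2}\gr\int_0^\infty\|A^{3/4}e^{-sA}\|_{H\to H}\,ds\le CK^{1/2}\gr .
\]
Lemma \ref{lem:flux} and \eqref{eq:qi} now give, for large $t$,
\[
\tfrac{d}{dt}\|q_i\|^2+|Aq_i|^2\le C\big(\gr^2+K^{-2}\|r_i\|^2|Ar_i|^2\big).
\]
Apply Lemma \ref{lem:gron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Parts (i) and (ii) follow from Lemmas \ref{lem:high} and \ref{lem:first}. For (iii) put
\[
\varrho=(1+2|a|)^{-1/2},\qquad\beta=\varrho^{-1}-\varrho,\qquad c_n=K^2\varrho^n,\quad c_{-n}=(-1)^nc_n\quad(n\ge0).
\]
Then $c_{n-1}-c_{n+1}=\beta c_n$ for $n\ne0$, and $a(c_{-1}-c_1)=\beta c_0$. Let $e_n=\cos(Kx+ny)$ and $\mu_n=K^2+n^2$. Only $e_0$ is a low mode. Define
\[
\phi=\sum_{n\in\ZZ}\frac{c_ne_n}{\mu_n-1},\qquad W=\nabla^\perp\phi,\qquad U=(-2K\beta^{-1}\sin y,0).
\]
Then $\curl DB(U)W=U\cdot\nabla(\Delta+1)\phi=K^2\beta^{-1}\sum(c_{n-1}-c_{n+1})e_n$, and so
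\[
\curl\big(AW+(aP+Q)DB(U)W\big)=\sum_n\Big(K^2-\frac{\mu_n^2}{\mu_n-1}\Big)c_ne_n .
\]
The bracket is at most $n^2+2$ in modulus and $\mu_n\ge K^2$. Hence $|AW+(aP+Q)DB(U)W|\le C_aK$. Since $\phi_{xx}=-K^2\phi$, we have $\curl B(W,W)=\nabla^\perp\phi\cdot\nabla\phi_{yy}=O_a(K)$. Also $B(U,U)=0$ and $|AU|\le C_aK$. Thus $v_1=v_2=U+W$ solves \eqref{eq:a} with $\gr\le C_aK$, while $\|v_1\|\ge|\Delta\phi|\ge K^2$.
\end{proof}

\section{Failure of Synchronization}

\subsection{Preliminaries}
For a given flow $u$, put $\cF(u)=\partial_tu+Au+(aP+Q)B(u,u)$ and consider the linear equation
\begin{equation}\label{eq:T}
\partial_tw+Aw+QDB(u)w=0,\qquad w=Qw .
\end{equation}

\begin{Lem}\label{lem:gol}
Let $G>0$, and assume one of the following.
\begin{enumerate}
\item[(a)] There is a flow $u$, bounded in $D(A)$, with $\sup_t|\cF(u)|\le G$, such that \eqref{eq:T} has a solution that is bounded in $D(A)$ and does not tend to zero.
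\item[(b)] There is a continuous path $(u_s)_{0\le s\le1}$ of time-independent fields in $D(A)$, with $u_0=0$ and $|\cF(u_s)|\le G$, such that \eqref{eq:T} with $u=u_1$ is not exponentially stable.
\end{enumerate}
Then \eqref{eq:dr} fails to be self-synchronous for some $g_1=g_2$ with $\gr\le2G$.
\end{Lem}

\begin{proof}
In case (a), put $v_1=u+\delta w$ and $v_2=u-\delta w$, and define $g_i$ by \eqref{eq:a}. Then $g_1-g_2$ is $2\delta$ times the left side of \eqref{eq:T}, so it vanishes. Moreover $g_1=\cF(u)+O(\delta)$ uniformly in time. Take $\delta$ small.

In case (b), the operators $-A-QDB(u_s)$ on $QH$ have compact resolvent, depend continuously on $s$, and are uniformly sectorial. The largest real part of an eigenvalue is therefore continuous in $s$. It is negative at $s=0$ and nonnegative at $s=1$. For some $s$ there is thus a purely imaginary eigenvalue. This gives a nonzero real periodic solution of \eqref{eq:T}, and (a) applies.
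\end{proof}

In terms of $\om=\curl w$, equation \eqref{eq:T} reads $\partial_t\om=\Delta\om-L_u\om$, where
\[
L_u\om=Q\big(u\cdot\nabla\om+\nabla^\perp\Delta^{-1}\om\cdot\nabla\curl u\big).
\]

\subsection{A Localized Vortex}
We use the following form of Vishik's theorem, proved in \cite[Section 2]{CFMS}; see also \cite[Section 2]{ABC}. There are a rotationally symmetric vortex $\bar u\in C_c^\infty(\RR^2)$ with vorticity $\bar\om$, a number $z_0$ with $\operatorname{Re}z_0>0$, and a nonzero $\om_0\in L^2(\RR^2)$ with nonzero angular frequency, such that
\[
z_0\om_0+\bar u\cdot\nabla\om_0+\nabla^\perp\Delta^{-1}\om_0\cdot\nabla\bar\om=0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:fail}(i)]
Let $\delta$ be small and $L=K/\delta$. On the torus of side $2\pi L$, the projection $Q$ removes the frequencies of modulus at most $\delta$. We claim that, for $\delta$ below an absolute constant, $\delta\Delta-L_{\bar u}$ has an eigenvalue with positive real part on this torus.

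Let $D$ be a disc containing the support of $\bar u$, and let $\mathcal X$ be the space of mean-free $L^2$ functions supported in $D$. For $f\in\mathcal X$ and $\operatorname{Re}z>0$, solve
\[
(z-\delta\Delta)\om=Q(f-\bar u\cdot\nabla\om),\qquad\om=Q\om .
\]
Put $w=\nabla^\perp\Delta^{-1}\om$ and $\cK_\delta(z)f=w\cdot\nabla\bar\om\in\mathcal X$. Skew-symmetry gives $|\om|\le|f|/\operatorname{Re}z$. The equation and Poincar\'e's inequality on $D$ then give $|w|\le C|f|(1+1/\operatorname{Re}z)/\operatorname{Re}z$. So $\cK_\delta(z)$ is compact and analytic in $z$. If $I+\cK_\delta(z)$ has a kernel, then $z$ is an eigenvalue of $\delta\Delta-L_{\bar u}$. Define $\cK_0(z)$ in the same way on $\RR^2$, with $\delta=0$ and $Q=I$.

Let $\delta_j\to0$, $z_j\to z$ and $f_j\rightharpoonup f$, with arbitrary $K_j\ge1$. The corresponding $w_j$ are bounded in $H^1$. Counting Fourier modes shows that $|P(f_j-\bar u\cdot\nabla\om_j)|_\infty\le C\delta_j^2$. Every local weak limit $w$ of $w_j$ therefore lies in $H^1(\RR^2)$, is divergence-free, and satisfies $(z+\bar u\cdot\nabla)\curl w=f$. This determines $w$. By Rellich's theorem, $\cK_{\delta_j}(z_j)f_j\to\cK_0(z)f$ strongly. Since $\cK_0$ is compact, $\cK_\delta\to\cK_0$ in norm, locally uniformly in $z$ and uniformly in $K$.

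The operator $I+\cK_0(z)$ is invertible for large real $z$, but not at $z_0$. By the analytic Fredholm theorem, it is invertible on a small circle around $z_0$. Suppose that $I+\cK_{\delta_j}$ were invertible throughout the enclosed disc. The maximum principle would then bound the inverses at $z_0$ uniformly, and $I+\cK_0(z_0)$ would be invertible. This contradiction proves the claim.

Fix such a $\delta$ and put $u(x)=\delta^{-1}L\bar u(Lx)$ on the original torus. Then \eqref{eq:T} is unstable, $B(u,u)=0$, and $|Au|=\delta^{-3}K^2|\Delta\bar u|$. Apply Lemma \ref{lem:gol}(b) with $u_s=su$.
\end{proof}

\subsection{From Transient Growth to Loss of Synchronization}
For time-independent $u$, let $S(t)$ be the semigroup generated by $\Delta-L_u$ on complex $L^2$ functions with spectrum in $|k|>K$. Put
\[
\Gamma(f)=\sup_{t\ge0}|S(t)f|,\qquad\Gamma=\sup_{|f|=1}\Gamma(f).
\]

\begin{Prop}\label{prop:close}
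There is a constant $C_*$ such that the following holds for large $K$. Let $u$ be smooth and time-independent with $\|u\|_{C^{20}}\le K^{22}$. Suppose that $S$ is exponentially stable and $\Gamma\ge K^{C_*}$. Then Lemma \ref{lem:gol}\textup{(a)} holds with $G=|\cF(u)|+1$.
\end{Prop}

\begin{proof}
The exponents $C$ below are absolute, and each depends only on earlier ones. Write $|\cdot|_s$ for the $H^s$ norm and $e_m=e^{im\cdot x}$. Note that $\Gamma(\cdot)$ is a norm and $\Gamma(f)\le\Gamma|f|$. For any background flow bounded by $2K^{22}$ in $C^{20}$, and for $s\le18$, the energy method and interpolation give
\begin{equation}\label{eq:reg}
\tfrac d{dt}|\om|_s^2+|\om|_{s+1}^2\le K^C|\om|_s^2,\qquad\tfrac d{dt}|\om|_s^2+|\om|_s^2\le K^C|\om|^2 .
\end{equation}

\emph{Step 1: A single mode is amplified.} Choose $|f|=1$ with $\Gamma(f)\ge\Gamma/2$. By \eqref{eq:reg} there is $t_1$ such that $|S(t)f|\le2$ on $[0,t_1]$ and $|S(t_1)f|_1\le K^C$. Then $\Gamma(S(t_1)f)\ge\Gamma/2$. The modes of $S(t_1)f$ beyond $4K^C$ contribute at most $\Gamma/4$ to this. Hence there is $k$ with $K<|k|\le K^C$ and $\Gamma(e_k)\ge K^{-C}\Gamma$.

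\emph{Step 2: Transfer to that mode.} Let $|f|=1/2$ and $|f|_{18}\le K^C$. Then $|\hat f_m|\ge K^{-C}$ for some $K<|m|\le K^C$. Let $T_l$ denote $L_{\nabla^\perp e_l}$. For $|n|>K$,
\[
T_le_n=(n\times l)\big(1-|l|^2|n|^{-2}\big)\mathbf 1_{|n+l|>K}\,e_{n+l}.
\]
Thus $T_{-l}T_l$ is the Fourier multiplier with symbol $F(n,l)\mathbf 1_{|n+l|>K}$, where
\[
F(n,l)=-(n\times l)^2\big(1-|l|^2|n|^{-2}\big)\big(1-|l|^2|n+l|^{-2}\big).
\]
For $|l|\le4K$ and $|n+l|\ge K/2$ we have $|\partial_l^JF|\le C_J|n|^2K^{2-J}$.

Call two lattice points $n,n'$ \emph{linked} if $n\times n'\ne0$ and $|n-n'|\notin\{|n|,|n'|\}$. The points not linked to a given $n\ne0$ lie on two lines and a circle. Let $k^+$ be the lexicographically largest lattice point with $|k^+|\le K$. By counting, some $m_0$ with $K<|m_0|\le2K$ is linked to each of $k^+,-k^+,m,k$. Define
\[
D_\pm=\sum_{j=0}^J(-1)^j\binom JjT_{-l_j^\pm}T_{l_j^\pm},\qquad l_j^\pm=\pm\big(k^++(j,0)\big)-m_0 .
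\]
The symbols $D_\pm(n)$ are $O_J(|n|^2K^2)$. If $n$ is lexicographically larger than $m_0$, all the points $n+l_j^+$ lie outside the disc of radius $K$. Then $D_+(n)$ is a $J$-th difference of $F$, and so it is $O_J(|n|^2K^{2-J})$. The same holds for $D_-(n)$ if $n$ is smaller than $m_0$. At $n=m_0$ only the term $j=0$ is cut off, so
\[
D_\pm(m_0)=-F(m_0,l_0^\pm)+O_J(K^{4-J}).
\]
By the choice of $m_0$, the numbers $F(m_0,l_0^\pm)$ and the coefficients of $T_{m_0-m}e_m$ and $T_{k-m_0}e_{m_0}$ are nonzero. They are rational with denominators at most $K^C$. Consequently, in $L^2$,
\[
T_{k-m_0}D_+D_-T_{m_0-m}f=\beta\hat f_me_k+O_J(K^{C-J}),\qquad|\beta|\ge K^{-C},
\]
where $C$ does not depend on $J$. Fix $J$ large. By Step 1, $\Gamma(\cdot)$ of the left side is at least $K^{-C}\Gamma$. Expand $D_\pm$, and split each $e_l$ into real and imaginary parts. We obtain real fields $u_1,\dots,u_6$ of the form $\nabla^\perp\cos(l\cdot x)$ or $\nabla^\perp\sin(l\cdot x)$, with $|l|\le K^C$, such that
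\begin{equation}\label{eq:word}
\Gamma(L_{u_6}\cdots L_{u_1}f)\ge K^{-C}\Gamma .
\end{equation}

\emph{Step 3: Realizing the transfer.} Fix $\vartheta\in C_c^\infty(0,1)$ with integral one. For $z\in[0,1]$, let $S_i(z)$ be the solution operator over $[0,\tau]$ with background flow $u+z\tau^2\vartheta(t/\tau)u_i$. Take $\tau=K^{-C'}$ with $C'$ large. Then the modification has norm at most $1$ in $C^{20}$, and it changes $\cF$ by at most $1$.

By \eqref{eq:reg}, on $[0,\tau]$ the solution operators are bounded by $2$ on $H^s$. They differ from the identity by $O(K^C\tau)$ as maps $H^{s+2}\to H^s$. Duhamel's formula therefore gives
\[
S_i(1)-S_i(0)=-\tau^3\big(L_{u_i}+O(K^C\tau)\big)\quad\text{as maps }H^{s+3}\to H^s,\ s\le15 .
\]
Multiply these six identities and use \eqref{eq:word}. If $C'$ is large, some $z\in\{0,1\}^6$ satisfies
\[
\Gamma\big(S_6(z_6)\cdots S_1(z_1)f\big)\ge K^{-C}\Gamma .
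\]
We take this exponent as $C_*$, so that the right side is at least $1$.

\emph{Step 4: Iteration.} Let $\om(0)$ be a multiple of $\cos(n\cdot x)$, with $K<|n|\le2K$, normalized by $\Gamma(\om(0))=1$. By \eqref{eq:reg}, $|\om|_{18}\le K^C$ for as long as $|\om|\le1$. Evolve by $S$ until the last time at which $|\om|=1/2$, and call this state $f$. Then $\Gamma(f)=1/2$.

Next apply the six modifications of Step 3, with $z$ replaced by $sz$. The norm $\Gamma(\cdot)$ of the resulting state is continuous in $s$. It is at most $1/2$ at $s=0$ and at least $1$ at $s=1$. Choose $s$ so that it equals $1$. During these modifications $|\om|\le1$, because $\tau$ is small. Now repeat.

Each cycle lasts at least $6\tau$ and contains a time at which $|\om|=1$. So the solution is global, is bounded in $H^{18}$, and does not tend to zero.
\end{proof}

\subsection{A Thin Shear Flow Sustained by Strain}
We first record a quantitative form of the inviscid Meshalkin-Sinai instability. For small $\eps>0$ put
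\[
k_1=1+2\eps,\qquad k_2=1+\eps,\qquad\sigma_n=1-\frac{k_1^2}{n^2k_1^2+k_2^2}.
\]
Then $-\sigma_0\asymp\eps$, and $\frac13\le\sigma_n\le1$ for $n\ne0$. On $\ell^2(\ZZ)$ let $(\mathsf Lz)_n=\sigma_{n+1}z_{n+1}-\sigma_{n-1}z_{n-1}$, and let $\delta_0$ be the unit vector at $n=0$.

\begin{Lem}\label{lem:chain}
There is $m\asymp\eps$ such that $\|e^{\tau\mathsf L}\|\le\eps^{-C}e^{m\tau}$ and $|e^{\tau\mathsf L}\delta_0|\ge\eps^Ce^{m\tau}$ for $\tau\ge0$.
\end{Lem}

\begin{proof}
In the variables $c_n=\sigma_nz_n$ the equation is $c_n'=\sigma_n(c_{n+1}-c_{n-1})$. It conserves the form $\cJ(c,\tilde c)=\sum c_n\overline{\tilde c_n}/\sigma_n$.

For $0<m\le1$ define $y_0=1$ and
\[
\frac{y_n}{y_{n-1}}=\cfrac{1}{m/\sigma_n+\cfrac{1}{m/\sigma_{n+1}+\cdots}}\qquad(n\ge1).
\]
Then $my_n/\sigma_n=y_{n-1}-y_{n+1}$. Multiplying by $y_n$ and summing gives $\sum_{n\ge1}y_n^2\le y_1/m$. Comparison with the two fractions whose entries alternate between $m$ and $3m$ gives $\frac14\le y_1\le2$. Since $y_1$ is continuous in $m$, some $m\asymp\eps$ satisfies $m=2|\sigma_0|y_1$. The sequence with $c^+_n=(-1)^ny_n$ and $c^+_{-n}=y_n$ for $n\ge0$ is then an eigenvector for $m$, and $c^-_n=(-1)^nc^+_n$ is an eigenvector for $-m$. Conservation of $\cJ$ gives
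\[
\cJ(c^+,c^+)=0,\qquad\cJ(c(\tau),c^\mp)=e^{\pm m\tau}\cJ(c(0),c^\mp).
\]
Taking $z(0)=\delta_0$ proves the lower bound.

For the upper bound let $e=(c^++c^-)/2$. Then $\cJ(e,e)=-\sum_{n\text{ odd}}y_{|n|}^2/\sigma_n\le-\frac18$. Put $c^\circ=|c_0||\sigma_0|^{-1/2}$ and $c^*=(\sum_{n\ne0}|c_n|^2/\sigma_n)^{1/2}$, and define $e^\circ,e^*$ likewise. We have $c^*\le c^\circ+|\cJ(c,c)|^{1/2}$ and $|\cJ(c,e)|\ge c^\circ e^\circ-c^*e^*$. Hence
\[
c^\circ(e^\circ-e^*)\le|\cJ(c,e)|+e^*|\cJ(c,c)|^{1/2}.
\]
Here $e^*\le e^\circ\asymp\eps^{-1/2}$ and $e^\circ-e^*\ge1/(16e^\circ)$. Since $\cJ(c,c)$ is constant and $\cJ(c,e)$ grows at most like $e^{m\tau}$, the upper bound follows.
\end{proof}

\begin{Prop}\label{prop:front}
Let $a\le0$ and $K=N+\frac12$. Let $N\to\infty$ along a sequence of integers, and let $\eps=\eps_N$ satisfy $\eps\le(\ln N)^{-2}$ and $1/\eps=N^{o(1)}$. For large $N$ there are smooth time-independent fields $U,W$ such that
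\[
|\cF(sU)|+|\cF(U+sW)|\le C\eps N^2\qquad(0\le s\le1),
\]
and such that $u=U+W$ satisfies $\|u\|_{C^{20}}\le K^{22}$ and $\Gamma\ge K^{C_*}$.
\end{Prop}

\begin{proof}
Rescale space by $N$ and time by $N^2$. The torus then has side $2\pi N$, and the cutoff is at $1+\frac1{2N}$. The norm of $\cF$ is divided by $N^2$, and $\Gamma$ is unchanged. We call a quantity \emph{negligible} if it is $O(N^{-j})$ for every $j$. Implied constants may depend on $a$.

\emph{Step 1: The flow.} Put $\ell=N^{3/5}$ and $R=N^{1/100}$, and fix $\chi\in C_c^\infty(-1,1)$ with integral one. Let $a(\xi)=1$ for $\xi\ge1$ and $a(\xi)=a$ for $\xi<1$. Define
\[
E(\xi)=\exp\Big(-\frac{\xi^2-1}{2a(\xi)\eps}\Big),\qquad f(\xi,Z)=R^2\xi^{-1}E(\xi)\,\chi\big(R(\xi/Z-1)\big).
\]
Here $f=0$ for $Z\le0$, and we set $E=0$ on $\xi<1$ if $a=0$. Since $a\le0$, $E$ decays on both sides of $\xi=1$ and is negligible near $\xi=\frac12$ and $\xi=2$. This is where the sign of $a$ is used. For $\xi\neq1$,
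\begin{equation}\label{eq:f}
\xi^2f+a(\xi)\,\eps\big(\partial_\xi(\xi f)+Z\partial_Zf\big)=0,
\end{equation}
and the derivatives of $f$ of order $j$ are $O(R^{2+j})$.

We say that a function has \emph{coefficient} $h$ if it equals $N^{-1}\sum_{\xi\in\ZZ/N}h(\xi,y/\ell)\cos\xi x$ for $|y|\le\pi N$. Let $\phi$ have coefficient $-\xi^{-2}f\,\mathbf 1_{1/2\le\xi\le2}$, and put
\[
W=\nabla^\perp\phi,\qquad U=\nabla^\perp\big(\eps N^2\sin(x/N)\sin(y/N)\big).
\]
The $C^{20}$ norm of $U+W$ in the original variables is $O(N^{21}R^2)$. Also $B(U,U)=0$ and $|AU|\le C\eps$. Every term of $W\cdot\nabla W$ contains a $y$-derivative of $\phi$, so $|B(W,W)|=O(R^5\ell^{-1/2})$. It remains to estimate
\begin{equation}\label{eq:res}
\curl\big(AW+(aP+Q)DB(U)W\big)=-\Delta^2\phi+(aP+Q)\,U\cdot\nabla(\Delta+2N^{-2})\phi .
\end{equation}

The projection $P$ vanishes on $x$-frequencies $\xi>1$. On $x$-frequencies $\xi\le1$ it is the identity, unless the $y$-frequency exceeds $N^{-1/2}$. Such $y$-frequencies are negligible here, because each $y$-derivative costs only $R/\ell=N^{-0.59}$. So we may replace $aP+Q$ by $1$ for $\xi>1$ and by $a$ for $\xi\le1$.

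If a function has coefficient $h$, then its image under $U\cdot\nabla$ has coefficient
\[
\eps\cos\frac yN\cdot\frac N2\Big[(\xi h)\big(\xi+\tfrac1N\big)-(\xi h)\big(\xi-\tfrac1N\big)\Big]
+\eps\,\frac{\sin(y/N)}{y/N}\cdot\frac Z2\,\partial_Z\Big[h\big(\xi+\tfrac1N\big)+h\big(\xi-\tfrac1N\big)\Big].
\]
On the support, $(y/N)^2=O(N^{-4/5})$. The functions $-\Delta^2\phi$ and $(\Delta+2N^{-2})\phi$ have coefficients $\xi^2f$ and $f$, up to terms with a factor $\ell^{-2}$. By Taylor's formula and \eqref{eq:f}, the coefficient of \eqref{eq:res} is $O(R^6N^{-4/5})$ for $\xi\ne1$. At the single frequency $\xi=1$ it is $O(R^3)$. Indeed, $f$ is Lipschitz there if $a<0$, and the transport term is absent if $a=0$. By Parseval's identity, the $L^2$ norm of \eqref{eq:res} is
\[
O\big(R^6N^{-4/5}\ell^{1/2}+R^3(\ell/N)^{1/2}\big)=O(N^{-1/10}).
\]
Its frequencies have modulus at least $1/3$, so the same bound holds for the velocity. As $N^{-1/10}=o(\eps)$, this proves the estimate for $\cF$.

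\emph{Step 2: The flow near a moving point.} Let $m$ be as in Lemma \ref{lem:chain}. Put $\alpha=E(k_1)k_2/(2k_1)\asymp1$ and $\mu=\alpha m$. Define $T=N^{o(1)}$ by $e^{\mu T}=N^{C_*+1}$. Let $Y(t)$ solve $Y'=\eps N\sin(Y/N)$ with $Y(0)=\ell k_1$, so that $(0,Y)$ is a trajectory of $U$. Introduce
\[
\eta=R^{-1/2},\qquad\tau=Rt\in[0,T],\qquad X=\eta\,(x,\,y-Y(t)).
\]
For $|X|\le R$ we have $Z=y/\ell=k_1+O(T/R)$. There $f(\cdot,Z)$ is smooth and supported in $\xi>1$. Poisson summation gives, up to an error that is negligible with all derivatives,
\[
R^{-1}\phi=-\int Z\xi^{-3}E(\xi)\chi(s)\cos(\xi x)\,ds,\qquad\xi=Z(1+s/R).
\]
In this formula $\xi-k_1=O(T\eta^2)$, $\partial_{X_2}\xi=O(1/(\eta\ell))$ and $x=X_1/\eta$, and the derivatives of $E$ are $N^{o(1)}$. Also $|U-(0,Y')|\le C|X|/\eta$. Hence, for $|X|\le R$,
\[
R^{-1}\big(u-(0,Y')\big)=\bar V+\eta\sum_{|j|\le1}e^{ijk_1x}V_j(\tau,X),\qquad
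\bar V=\big(0,\,k_1^{-1}E(k_1)\sin k_1x\big),
\]
where each $X$-derivative of $V_j$, of any fixed order, is at most $N^{o(1)}(1+|X|)$. Extend the $V_j$ to $\RR^2$ by a smooth cutoff that equals one on $|X|\le R/2$, and call the resulting right-hand side $\mathcal V$.

\emph{Step 3: Wave packets.} On $\RR^2$ consider functions
\[
\om=e^{ik_2(y-Y)}\sum_{n\in\ZZ}e^{ink_1x}z_n(\tau,X).
\]
We say that the amplitude $z$ has \emph{order} $j$ if each of its Schwartz seminorms in $(n,X)$ is at most $N^{o(1)}\eta^je^{\mu\tau}$ on $[0,T]$. Let $\mathsf G$ be a smooth Fourier multiplier that equals $\Delta^{-1}$ at frequencies of modulus at least $1/2$. In the moving frame, the model for \eqref{eq:T} is
\begin{equation}\label{eq:model}
\partial_\tau\om=\eta^2\Delta\om-\mathcal V\cdot\nabla\om-\nabla^\perp\mathsf G\om\cdot\nabla\curl\mathcal V .
\end{equation}
On amplitudes, $\nabla$ acts as $i(nk_1,k_2)+\eta\nabla_X$, and $\mathsf G$ acts as $\mathsf G((nk_1,k_2)-i\eta\nabla_X)$. The terms of \eqref{eq:model} without a factor $\eta$ are
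\[
-k_1^{-1}E(k_1)\sin(k_1x)\,\partial_y\big(1+k_1^2\Delta^{-1}\big)\om,
\]
evaluated at the frequencies $(nk_1,k_2)$. These equal $\alpha\mathsf Lz$. Thus \eqref{eq:model} takes the form $\partial_\tau z=\alpha\mathsf Lz+\mathsf L_1z$, where $\mathsf L_1$ raises the order by one.

The iterated commutators of $\mathsf L$ with multiplication by $n$ are bounded. By Lemma \ref{lem:chain} and Duhamel's formula, $e^{\tau\alpha\mathsf L}$ therefore has norm at most $N^{o(1)}e^{\mu\tau}$ for $\tau\le T$ on each polynomially weighted $\ell^2$ space. Define
\[
z^{(0)}=e^{-|X|^2}e^{\tau\alpha\mathsf L}\delta_0,\qquad z^{(j+1)}(\tau)=\int_0^\tau e^{(\tau-\tau')\alpha\mathsf L}\,\mathsf L_1z^{(j)}(\tau')\,d\tau' .
\]
Then $z^{(j)}$ has order $j$. The sum $\sum_{j\le J}z^{(j)}$ solves \eqref{eq:model} up to the error $\mathsf L_1z^{(J)}$, which has order $J+1$. Fix $J$ so that $\eta^Je^{\mu T}\le1$.

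These packets are negligible where $|X|\ge R/2$, since $e^{\mu T}$ is a fixed power of $N$. Their Fourier transforms are negligible on the disc of radius $1+\frac1{2N}$, because the points $(nk_1,k_2)$ lie at distance at least $\eps/2=\eta N^{1/200-o(1)}$ from it. Periodizing the sum and applying $Q$ thus yields a function $\om$ on the torus with
\[
|\om|_{\tau=0}\le C\eta^{-1},\qquad\int_0^{T/R}|\partial_t\om-\Delta\om+L_u\om|\,dt\le\eta^{-1},\qquad|\om|_{\tau=T}\ge N^{-o(1)}\eta^{-1}e^{\mu T}.
\]
The last bound uses the lower bound of Lemma \ref{lem:chain}, together with the fact that the terms of $z^{(0)}$ with different $n$ are orthogonal up to negligible errors. Duhamel's formula now gives $\Gamma\ge N^{C_*+1-o(1)}\ge K^{C_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(ii)]
Let $\eps_N$, $U$ and $W$ be as in Proposition \ref{prop:front}. If \eqref{eq:T} with $u=U+W$ is not exponentially stable, apply Lemma \ref{lem:gol}(b) to the path $sU$ followed by $U+sW$. Otherwise apply Proposition \ref{prop:close}. In both cases self-synchronization fails, for large $N$, with some $g_1=g_2$ satisfying $\gr\le C\eps_NN^2$.

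Suppose that no $c>0$ had the stated property. Then for each $j$ there would be arbitrarily large $N_j$ for which there is no such example with $\gr\le N_j^{2-1/j}$. Put $\eps=N_j^{-2/j}$, and choose $N_j\to\infty$ so large that $\eps\le(\ln N_j)^{-2}$ and $C\eps\le N_j^{-1/j}$. This sequence satisfies the hypotheses of Proposition \ref{prop:front}, a contradiction.

The final assertion of the theorem follows from parts (i) and (ii) and Theorem \ref{thm:sync}(i).
\end{proof}

\end{document}
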